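\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Gal}{\operatorname{Gal}}

\title{Regulators and class numbers of real quadratic fields\\ with many ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for almost all pairs $a,b\le x$ the regulator of $\QQ(\sqrt{ab})$ is at least of order $(\log x/\log\log x)^2$. This essentially squares the trivial bound, whereas Diao's recent work gives the exponent $3/2$. Consequently almost all real biquadratic fields of discriminant $D$ have regulator at least $(\log D)^{6-o(1)}$. The proof extracts a $2^k$-th root from a product of $2^k$ quadratic units. As applications, we save almost a full logarithm in the mean of $h(d)$ weighted by $2^{\omega(d)}$, and we show that, for large $H$, more than $H^2(\log H)^{3.91}$ real quadratic fields have class number at most $H$.
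\end{abstract}

\section{Introduction}
For a positive discriminant $d$, let $h(d)$ be the number of classes of primitive binary quadratic forms of discriminant $d$, and let $\varepsilon_d=(t+u\sqrt d)/2$ come from the least positive solution of $t^2-du^2=4$. Dirichlet's formula reads
\begin{equation}\label{eq:cnf}
h(d)\log\varepsilon_d=\sqrt d\,L(1,\chi_d).
\end{equation}
The right-hand side is well understood, and the problem is to separate the two factors on the left. The conjectures of Gauss on class number one and of Hooley \cite{hooley} on the mean of $h(d)$ both express the belief that $\log\varepsilon_d$ is often close to $\sqrt d$. The trivial bound is only $\log\varepsilon_d\gg\log d$.

The discriminants close to the trivial bound are well understood. For $0<\alpha<1/2$, Hooley counted those with $\varepsilon_d\le d^{1/2+\alpha}$. Dousselin \cite{dousselin} found the complex moments of their class numbers, and counted those with $h(d)\le H$. These families have only about $\sqrt x\log^2x$ elements up to $x$.

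Much less is known about the remaining discriminants. The inequality $\varepsilon_d>d^{\theta}$ was proved for almost all Pell equations by Hooley for $\theta<3/2$, by Fouvry and Jouve \cite{fj} for $\theta<7/4$, and by Reuss \cite{reuss} for $\theta<3$. Diao \cite{diao} recently obtained every $\theta$. He showed that almost always
\begin{equation}\label{eq:diao}
\log\varepsilon_d\gg\frac{(\log d)^{3/2}}{(\log_2d)^{1/2}}.
\end{equation}
Throughout, $\log_2$ stands for $\log\log$. Larger exponents are known in thin families. Yamamoto \cite{yamamoto} obtained $(\log d)^3$ along exponentially growing sequences, and his method gives $(\log d)^2$ for the values of certain quadratic polynomials (see Park \cite{park}). In this paper we reach the exponent $2$ on sets of discriminants which miss positive density only by a small power of $\log x$.

\subsection{Settings of the problem and main statement}
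For a positive non-square integer $n$ we put
\[R(n):=\log\varepsilon_d,\qquad\text{where $d$ is the discriminant of }\QQ(\sqrt n).\]
This is the regulator of the field or twice the regulator. We put $R(n):=0$ if $n$ is a square. As usual, $\omega(n)$ is the number of distinct prime factors of $n$.

\begin{theo}\label{theo:main}
For each $0<\eta<1$ there is $c>0$ with the following property. If $x$ is large and $x^\eta\le A,B\le x$, then
\[R(ab)\ge c\left(\frac{\log x}{\log_2x}\right)^2\]
for all but at most $\eta AB$ pairs of positive integers $a\le A$, $b\le B$.
\end{theo}

In particular, for most $a,b\le x$, any positive solution of Legendre's equation $au^2-bv^2=1$ has $\gg(\log x/\log_2x)^2$ digits. The theorem also applies to the three quadratic subfields of a typical biquadratic field.

\begin{coro}\label{coro:biq}
For each $\eta>0$ there is $c>0$ such that, for large $X$, a proportion at least $1-\eta$ of the real biquadratic fields of discriminant at most $X$ have regulator at least $c(\log X/\log_2X)^6$.
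\end{coro}

Here the trivial exponent is $3$, and \eqref{eq:diao} corresponds to $9/2$. Both results follow from the next theorem, in which each suitable prime factor doubles the lower bound.

\begin{theo}\label{theo:fact}
Fix $D\ge1$, put $C:=6(D+3)$, and let $x$ be large. All but $O_D(x(\log x)^{-D})$ squarefree $m\le x$ satisfy $\omega(m)\le2(D+1)\log_2x$ and have the following property. Whenever $m=qp_1\cdots p_k$, with $k\ge1$, $q$ an integer, and $p_1,\dots,p_k$ primes such that
\begin{equation}\label{eq:adm}
\log p_i\ge C\,2^i(\log_2x)^2\qquad(1\le i\le k),
\end{equation}
we have
\[R(m)>2^{k-1}\log(q/2).\]
\end{theo}

\begin{rema}
These results remain far from the conjectures of Gauss and Hooley. Condition \eqref{eq:adm} forces $2^k\le\log x$, so the method stops at the exponent $2$. To reach that exponent, $m$ must have about $\log_2x/\log2$ prime factors. A typical product $ab$ has enough, but a typical integer does not. We therefore do not obtain the exponent $2$ for a set of $d$ of natural density one.
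\end{rema}

\subsection{Study of the mean value of $h(d)$}
We write $\sum^\flat$ for a sum over positive fundamental discriminants $d>1$. For such $d$ the number of genera is $2^{\omega(d)-1}$.

\begin{theo}\label{theo:mean}
For large $x$ we have
\[\sideset{}{^\flat}\sum_{d\le x}2^{\omega(d)}h(d)\ll\frac{x^{3/2}(\log_2x)^5}{\log x}.\]
\end{theo}

The trivial bound on $\varepsilon_d$ gives $x^{3/2}(\log x)^{o(1)}$ for this sum, and Diao's estimates give $x^{3/2}(\log x)^{-1/2+o(1)}$.

\subsection{Counting real quadratic fields with bounded class numbers}
Dousselin showed that the number of $d$ with $\varepsilon_d\le d^{1/2+\alpha}$ and $h(d)\le H$ has order $H\log^3H$. Without the restriction on the unit, Gauss's conjecture predicts infinitely many fields with class number at most $H$. The trivial bound on $\varepsilon_d$ produces about $H^2(\log H)^2$ of them, and \eqref{eq:diao} produces $H^2(\log H)^{3-o(1)}$. Let
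\[\delta:=1-\frac{1+\log\log2}{\log2}=0.0860\ldots\]
be the constant of the multiplication table problem (see Ford \cite{ford}).

\begin{theo}\label{theo:count}
For large $x$, there are $\gg x(\log x)^{-\delta}(\log_2x)^{-9/2}$ positive fundamental discriminants $d\le x$ such that
\[\log\varepsilon_d\gg\frac{(\log x)^2}{(\log_2x)^3}.\]
For large $H$, the number of real quadratic fields with class number at most $H$ is
\[\gg\frac{H^2(\log H)^{4-\delta}}{(\log_2H)^{13}}.\]
\end{theo}

\section{On the differences between Diao's method and ours}
Reuss and Diao view a small unit as a rational point very close to a parabola. They compare units whose parameters are close in the real topology, using the determinant method and, in Diao's case, the square sieve. Diao's bound $x^{1-c/\theta^2}$ for the number of $d\le x$ with $\varepsilon_d\le d^\theta$ holds for $\theta\ll(\log x/\log_2x)^{1/2}$. This is the origin of the exponent $3/2$.

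We compare discriminants that share prime factors. Consider the $2^k$ integers obtained from $qp_1\cdots p_k$ by allowing two values for each prime $p_i$. Suppose that their units have nearly the same size, and that certain Galois elements act in the same way on the $2^k$-th roots of these units. We will see that the geometric mean of the units then has very few conjugates. Up to sign and inversion, all but one of them are close to $1$. Ramification at the primes dividing $q$ now forces the remaining conjugate to be very large. A combinatorial lemma shows that every sufficiently dense set contains such a configuration.

The ingredients have classical antecedents. Square roots of products of quadratic units were studied by Kubota \cite{kubota}. The generation of Galois $2$-groups by inertia elements is standard (see Koch \cite{koch}). Adding cocycles over a cube of quadratic twists is a central idea of Smith's work \cite{smith} on $2$-power class groups, and we use it here to bound heights. The combinatorial lemma is an unbalanced form of Erd\H os's box theorem \cite{erdos}.

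\section{Lemmata and definitions}
We regard $\overline\QQ$ as a subfield of $\mathbb C$ and write $\tau_\infty$ for complex conjugation. We make the following choices once and for all.
\begin{itemize}
\item For each odd prime $p$, we fix a prime $\mathfrak P_p$ of $\overline\QQ$ above $p$, and an element $\tau_p$ of its inertia group with $\tau_p\sqrt p=-\sqrt p$. Note that $\tau_p$ is trivial on every Galois number field unramified at $p$.
\item We fix $\tau_2\in\Gal(\overline\QQ/\QQ)$ with $\tau_2\sqrt2=-\sqrt2$ and $\tau_2\sqrt p=\sqrt p$ for all odd primes $p$.
\end{itemize}
Thus, for a prime $p$ and a squarefree $m>1$, the element $\tau_p$ changes the sign of $\sqrt m$ exactly when $p\mid m$.

Let $k\ge1$ and $n:=2^k$, and let $\mu_n$ be the group of $n$-th roots of unity. For squarefree $m>1$ we define
\[\beta_m:=\exp(R(m)/n),\qquad F_m:=\QQ(\mu_n,\beta_m).\]
Then $\varepsilon:=\beta_m^n$ is a unit of norm $1$ which generates $\QQ(\sqrt m)$, and its conjugate is $\varepsilon^{-1}$. Hence for each prime $p\mid 2m$ there is a unique $c_k(m,p)\in\mu_n$ such that
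\begin{equation}\label{eq:colour}
\tau_p\beta_m=\begin{cases}c_k(m,p)\,\beta_m^{-1}&\text{if }p\mid m,\\ c_k(m,p)\,\beta_m&\text{if }p=2\text{ and $m$ is odd}.\end{cases}
\end{equation}

\begin{lemm}\label{lemm:galois}
Let $\mathcal M$ be a finite set of squarefree integers greater than $1$. Let $F$ be the compositum of the $F_m$ with $m\in\mathcal M$, and let $S$ be the set of primes dividing $2\prod_{m\in\mathcal M}m$. Then $F/\QQ$ is Galois, and:
\begin{enumerate}
\item if $p\nmid2m$, then $\tau_p\beta_m=\beta_m$;
\item every odd prime has ramification index at most $2$ in $F$;
\item $\Gal(F/\QQ)$ is generated by the restrictions of $\tau_\infty$ and of the $\tau_p$ with $p\in S$.
\end{enumerate}
\end{lemm}
\begin{proof}
The field $F_m$ is the splitting field of $(T^n-\varepsilon)(T^n-\varepsilon^{-1})\in\ZZ[T]$. Its degree over $\QQ(\mu_n,\sqrt m)$ divides $n$. Hence $F_m$ and $F$ are Galois over $\QQ$, of degree a power of $2$.

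The discriminant of $T^n-\varepsilon$ is a unit times a power of $2$, so $F_m/\QQ(\sqrt m)$ is unramified at odd primes. An odd prime $p$ therefore has ramification index $2$ in $F_m$ if $p\mid m$, and $1$ otherwise. This gives the first claim.

An inertia group of $F$ at an odd prime is tame, hence cyclic. It embeds in the product of the corresponding inertia groups of the $F_m$, which has exponent at most $2$. This gives the second claim.

If the third claim failed, the given elements would lie in a maximal subgroup of the $2$-group $\Gal(F/\QQ)$. They would then fix a quadratic subfield $\QQ(\sqrt r)$, with $r$ squarefree. Since $\tau_\infty$ fixes it, we have $r>1$. A prime $p\mid r$ ramifies in $F$, so it lies in $S$. But $\tau_p\sqrt r=-\sqrt r$, a contradiction.
\end{proof}

\begin{lemm}\label{lemm:box}
Let $0<\rho\le1$, and let $\Omega_1,\dots,\Omega_k$ be finite sets with $|\Omega_i|\ge(2/\rho)^{2^i}$. Every subset $\mathcal A\subset\Omega_1\times\dots\times\Omega_k$ of density at least $\rho$ contains a product of $k$ sets with two elements each.
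\end{lemm}
\begin{proof}
For $k=1$ we have $|\mathcal A|\ge4/\rho>2$. Let $k\ge2$. For $a,b\in\Omega_1$, let $\rho(a,b)$ be the density in $\Omega_2\times\dots\times\Omega_k$ of the set of $y$ such that both $(a,y)$ and $(b,y)$ lie in $\mathcal A$. By the Cauchy--Schwarz inequality, the mean of $\rho(a,b)$ is at least $\rho^2$. The pairs with $a=b$ contribute at most $1/|\Omega_1|\le\rho^2/4$ to this mean. Hence $\rho(a,b)\ge\rho':=\rho^2/2$ for some $a\ne b$. Since $(2/\rho')^{2^{i-1}}=(2/\rho)^{2^i}$, we conclude by induction.
\end{proof}

For a set $E$ of primes, let $\omega_E(a)$ be the number of primes of $E$ dividing $a$.

\begin{lemm}\label{lemm:anatomy}
Let $X\ge2$ and let $E$ be a set of primes not exceeding $X$. Then
\[\sum_{a\le X}2^{\omega_E(a)}\le X\prod_{p\in E}\Big(1+\frac1p\Big),\qquad
\sum_{a\le X}\Big(\frac34\Big)^{\omega_E(a)}\ll X\exp\Big(-\frac14\sum_{p\in E}\frac1p\Big),\]
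with an absolute implied constant.
\end{lemm}
\begin{proof}
For the first bound, note that $2^{\omega_E(a)}$ counts the squarefree divisors of $a$ composed of primes of $E$, and exchange the sums. For the second, Theorem 01 of \cite{ht} gives
\[\sum_{a\le X}f(a)\ll\frac X{\log X}\sum_{a\le X}\frac{f(a)}a\]
for every multiplicative $f$ with $0\le f\le1$. We bound the last sum by its Euler product over $p\le X$ and apply Mertens' theorem.
\end{proof}

We will also use the following consequence of Proposition 2.2 of Granville and Soundararajan \cite{gs}. That proposition states that, for fixed $A>2$, all but $Q^{2/A+o(1)}$ primitive characters $\chi$ of conductor at most $Q$ satisfy $L(1,\chi)\sim\prod_{p\le(\log Q)^A}(1-\chi(p)/p)^{-1}$. Taking $A=5$ and using Mertens' theorem, we get:

\begin{lemm}\label{lemm:L}
We have $L(1,\chi_d)\ll\log_2x$ for all but $O(\sqrt x)$ positive fundamental discriminants $d\le x$.
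\end{lemm}

\section{The product of the units over a cube}
\begin{prop}\label{prop:cube}
Let $k\ge1$, let $q\ge1$ be squarefree, and let $p_{i,e}$, for $1\le i\le k$ and $e\in\{0,1\}$, be $2k$ distinct odd primes not dividing $q$. For $I=(I_1,\dots,I_k)\in\{0,1\}^k$ put
\[m_I:=q\,p_{1,I_1}\cdots p_{k,I_k}.\]
Assume that
\begin{enumerate}
\item[(a)] the numbers $R(m_I)$ lie in an interval of length $1/2$;
\item[(b)] there are $\gamma(p)\in\mu_{2^k}$ such that $c_k(m_I,p)=\gamma(p)$ for all $I$ and all primes $p\mid2m_I$.
\end{enumerate}
Then $R(m_I)>2^{k-1}\log(q/2)$ for at least one $I$.
\end{prop}
\begin{proof}
We write $n=2^k$ and $\beta_I=\beta_{m_I}$, and let $F$ be the compositum of the $F_{m_I}$. We identify $\{0,1\}^k$ with $(\ZZ/2\ZZ)^k$. Its $n$ characters $s$ take values in $\{\pm1\}$, and form a group generated by the characters $s_i(I):=(-1)^{I_i}$. We write $\mathbf 1$ for the trivial character. Define
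\[\xi_s:=\prod_I\beta_I^{s(I)},\qquad\Delta_s:=(\xi_s-\xi_s^{-1})^2,\qquad\Delta:=\prod_s\Delta_s.\]
Each $\xi_s$ is a positive real unit of $F$, so each $\Delta_s$ is a non-negative algebraic integer.

\medskip\noindent\emph{Step 1: $\Delta$ is a positive rational integer.} We compute the action of the generators given by Lemma \ref{lemm:galois}. Complex conjugation fixes every $\xi_s$.

Let $p\mid2q$. By \eqref{eq:colour} and (b), we have $\tau_p\beta_I=\gamma(p)\beta_I^{\nu}$ for all $I$, where $\nu=-1$ if $p\mid q$ and $\nu=1$ otherwise. The sum $\sum_Is(I)$ equals $0$ or $n$, and $\gamma(p)^n=1$. Therefore
\begin{equation}\label{eq:actq}
\tau_p\xi_s=\xi_s^{\nu},
\end{equation}
and $\tau_p$ fixes every $\Delta_s$.

Now let $p=p_{i,e}$. Then $\tau_p\beta_I=\gamma(p)\beta_I^{-1}$ if $I_i=e$, while $\tau_p\beta_I=\beta_I$ if $I_i\ne e$, by the first part of Lemma \ref{lemm:galois}. In both cases the exponent of $\beta_I$ is $\nu s_i(I)$, where now $\nu=(-1)^{e+1}$. Hence
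\[\tau_p\xi_s=\gamma(p)^N\,\xi_{ss_i}^{\nu},\qquad N:=\sum_{I:\,I_i=e}s(I).\]
Here $N$ is a character sum over a coset of a subgroup of order $n/2$, so $N\in\{0,\pm n/2\}$ and $\gamma(p)^N=\pm1$. It follows that
\begin{equation}\label{eq:actp}
\tau_p\Delta_s=\Delta_{ss_i}.
\end{equation}

Thus every generator fixes $\Delta$, and $\Delta\in\ZZ$. By \eqref{eq:actp}, every $\Delta_s$ is a conjugate of $\Delta_{\mathbf 1}$, which is non-zero because $\xi_{\mathbf 1}>1$. Hence $\Delta\ge1$.

\medskip\noindent\emph{Step 2: a lower bound.} Let $p$ be an odd prime dividing $q$, and let $\mathfrak p$ be the prime of $F$ below $\mathfrak P_p$. As $\tau_p$ lies in the inertia group, \eqref{eq:actq} gives
\[\xi_s^{-1}=\tau_p\xi_s\equiv\xi_s\pmod{\mathfrak p}.\]
So $\Delta_s\in\mathfrak p^2$ for every $s$, and $\Delta\in\mathfrak p^{2n}$. The ramification index of $\mathfrak p$ is at most $2$, whence $p^n\mid\Delta$. The product of the odd primes dividing $q$ is at least $q/2$. Consequently
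\begin{equation}\label{eq:lower}
\Delta\ge(q/2)^n.
\end{equation}

\medskip\noindent\emph{Step 3: an upper bound.} Let $T$ be the midpoint of the interval in (a). If $s\ne\mathbf 1$, then $\sum_Is(I)=0$, so
\[|\log\xi_s|=\frac1n\Big|\sum_Is(I)\big(R(m_I)-T\big)\Big|\le\frac14.\]
This gives $\Delta_s\le4\sinh^2(1/4)<1$. Therefore
\[\Delta\le\Delta_{\mathbf 1}<\xi_{\mathbf 1}^2=\exp\Big(\frac2n\sum_IR(m_I)\Big).\]
Comparing with \eqref{eq:lower}, we find that the mean of the $R(m_I)$ exceeds $\frac n2\log(q/2)$.
\end{proof}

\section{Proof of Theorem \ref{theo:fact}}
Put $L:=\log_2x$ and $W:=2(D+1)L$. By Lemma \ref{lemm:anatomy}, the number of $m\le x$ with $\omega(m)>W$ is
\[\ll2^{-W}x\log x\ll x(\log x)^{-D}.\]
It remains to count the squarefree $m\le x$ with $\omega(m)\le W$ which have a factorization $m=qp_1\cdots p_k$ satisfying \eqref{eq:adm} and
\begin{equation}\label{eq:bad}
R(m)\le2^{k-1}\log(q/2).
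\end{equation}
We call such a factorization \emph{bad}. By \eqref{eq:adm}, it has $2^k\le\log x$. Hence $k\le2L$ and $R(m)\le\frac12\log^2x$.

We fix $k$, powers of two $P_1,\dots,P_k$, and an integer $q\le x/(P_1\cdots P_k)$. Let $\Omega_i$ be the set of all integers in $(P_i,2P_i]$. Let $\mathcal A\subset\Omega_1\times\dots\times\Omega_k$ be the set of tuples of primes for which $qp_1\cdots p_k$ is a bad factorization. We claim that
\begin{equation}\label{eq:claim}
|\mathcal A|\le e^{-4L^2}P_1\cdots P_k.
\end{equation}

Suppose not. For every prime $p\le x$ choose $\gamma(p)\in\mu_{2^k}$, and choose an integer $0\le j\le\log^2x$, all uniformly and independently at random. We keep a tuple of $\mathcal A$ if the corresponding $m$ satisfies
\[\frac j2\le R(m)<\frac{j+1}2\qquad\text{and}\qquad c_k(m,p)=\gamma(p)\quad\text{for all }p\mid2m.\]
A given tuple is kept with probability at least
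\[\frac{2^{-k(W+1)}}{2\log^2x}\ge e^{-4(D+2)L^2}.\]
So for some choice of $\gamma$ and $j$, the tuples kept have density at least $\rho:=e^{-4(D+3)L^2}$ in $\Omega_1\times\dots\times\Omega_k$. Since $\mathcal A$ is non-empty and $C=6(D+3)$, condition \eqref{eq:adm} gives
\[|\Omega_i|=P_i\ge\tfrac12\exp(C2^iL^2)\ge(2/\rho)^{2^i}.\]
By Lemma \ref{lemm:box}, the set of tuples kept contains a product $\prod_i\{p_{i,0},p_{i,1}\}$ with $p_{i,0}\ne p_{i,1}$.

These $2k$ primes are odd, by \eqref{eq:adm}. They are distinct and do not divide $q$, because every $m_I=q\prod_ip_{i,I_i}$ is squarefree. Hypotheses (a) and (b) of Proposition \ref{prop:cube} hold by construction. Hence some $m_I$ violates \eqref{eq:bad}, a contradiction. This proves \eqref{eq:claim}.

There are at most $2L(2\log x)^{2L}\le e^{3L^2}$ choices for $k,P_1,\dots,P_k$. Summing \eqref{eq:claim} over $q$ and over these choices, we find at most $xe^{-L^2}$ bad factorizations. This completes the proof.\qed

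\section{Proof of Theorem \ref{theo:main}}
\begin{proof}[Proof of Theorem \ref{theo:main}]
Put $X:=x^\eta$ and $L:=\log_2x$. We choose $a\le A$ and $b\le B$ uniformly and independently, and write $ab=mf^2$ with $m$ squarefree.

We first discard some events of probability $o(1)$. Write $a=a'f_1^2$ and $b=b'f_2^2$ with $a',b'$ squarefree, and let $g=\gcd(a',b')$. Then $f=f_1f_2g$, with $gf_1^2\mid a$ and $gf_2^2\mid b$. Hence
\[\PP(f>\log x)\le\sum_{f_1f_2g>\log x}\frac1{(f_1f_2g)^2}=o(1).\]
Also $a,b\ge X^{7/8}$ with probability $1-o(1)$. We may thus assume that
\begin{equation}\label{eq:fm}
f\le\log x,\qquad m\ge X^{3/2}.
\end{equation}

We apply Theorem \ref{theo:fact} with $D=6$ and with $AB$ in place of $x$. Note that $\log(AB)\asymp_\eta\log x$ and $\log_2(AB)\le2L$. There are $\ll_\eta AB(\log x)^{-5}$ integers $mf^2\le AB$ with $m$ exceptional and $f\le\log x$. The divisor function $\sigma_0$ satisfies $\sum_{r\le y}\sigma_0(r)^2\ll y\log^3y$. By the Cauchy--Schwarz inequality, these integers arise from $\ll_\eta AB/\log x$ pairs $(a,b)$. So we may also assume that $m$ is not exceptional.

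It remains to find a suitable factorization of $m$. Put $u_j:=X^{2^{-j}}$, and let $M$ be the largest integer with $\log u_M\ge8CL^2$. Then
\begin{equation}\label{eq:M}
2^M\asymp_\eta\frac{\log x}{L^2}.
\end{equation}
Let $J$ be a large fixed integer. For $2J<j\le M$, let $E_j$ be the set of primes in $(u_j,u_J]$, and put $N_j:=\omega_{E_j}(a)+\omega_{E_j}(b)$. By Mertens' theorem, $\sum_{p\in E_j}1/p=(j-J)\log2+O(1)$. Applying Lemma \ref{lemm:anatomy} to both $a$ and $b$, we get
\[\PP(N_j<j-2J)\le\Big(\frac43\Big)^{j-2J}\EE\Big[\Big(\frac34\Big)^{N_j}\Big]\ll\Big(\frac34\Big)^J\Big(\frac4{3\sqrt2}\Big)^{j-J}.\]
Since $4<3\sqrt2$, we may sum over $j$. With probability $1-O((3/4)^J)$ we have
\begin{equation}\label{eq:Nj}
N_j\ge j-2J\qquad\text{for all }2J<j\le M.
\end{equation}
Moreover
\[\EE\Big[\sum_{p\le u_J,\ p\mid ab}\log p\Big]\le2\sum_{p\le u_J}\frac{\log p}p\ll2^{-J}\log X.\]
By Markov's inequality, with probability $1-O(2^{-J})$ we have
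\begin{equation}\label{eq:smooth}
\prod_{p\le u_J,\ p\mid ab}p\le X^{1/2}.
\end{equation}
The implied constants here are absolute. We fix $J=J(\eta)$ so that \eqref{eq:Nj} and \eqref{eq:smooth} both hold with probability at least $1-\eta/2$.

Consider a pair satisfying all these conditions. The primes of $E_M$ exceed $\log x$, so they do not divide $f$. Hence $N_j=\omega_{E_j}(m)$. Put $k:=M-2J$, and let $p_1<\dots<p_k$ be the $k$ largest primes of $E_M$ dividing $m$. By \eqref{eq:Nj} with $j=M+1-i$, we have $p_i>u_{M+1-i}$. Therefore
\[\log p_i>2^{i-1}\log u_M\ge C2^i(2L)^2,\]
so \eqref{eq:adm} holds. By \eqref{eq:fm} and \eqref{eq:smooth}, the cofactor $q=m/(p_1\cdots p_k)$ is at least $X$. Theorem \ref{theo:fact} and \eqref{eq:M} now give
\[R(ab)=R(m)>2^{M-2J-1}\log(X/2)\gg_\eta\frac{(\log x)^2}{L^2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:biq}]
Put $x:=\sqrt X$. The quadratic subfields of a real biquadratic field $K$ are $\QQ(\sqrt{a_1a_2})$, $\QQ(\sqrt{a_2a_3})$ and $\QQ(\sqrt{a_3a_1})$, where $a_1,a_2,a_3$ are pairwise coprime squarefree positive integers, at most one of which equals $1$. This identifies the fields with the unordered triples of this kind. The discriminant $D_K$ is the product of the three quadratic discriminants, so
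\[a_1a_2a_3\le\sqrt{D_K}\le8a_1a_2a_3.\]
Since $\sum_{r\le y}\mu^2(r)3^{\omega(r)}\asymp y\log^2y$, there are $\asymp x\log^2x$ fields with $D_K\le X$.

Let $0<\eta'<1$, and apply Theorem \ref{theo:main} with $\eta'$ and $2x$ in place of $\eta$ and $x$. We count the triples with $a_1a_2a_3\le x$ for which its bound fails for $R(a_1a_2)$. Split them into $O(\log^2x)$ boxes $A/2<a_1\le A$, $B/2<a_2\le B$, with $A,B\le2x$ powers of two. Each pair $(a_1,a_2)$ in a box allows at most $4x/(AB)$ values of $a_3$.

There are $O(\eta'\log^2x)$ boxes with $\min(A,B)<(2x)^{\eta'}$, and each contains at most $4x$ triples. Each other box contains at most $4\eta'x$ failing triples. The total is $O(\eta'x\log^2x)$. Taking $\eta'$ small and using symmetry, we see that for a proportion at least $1-\eta$ of the fields $K$, the regulators $R_1,R_2,R_3$ of the three quadratic subfields are all $\gg_\eta(\log X/\log_2X)^2$.

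The units of these subfields generate a group of regulator $4R_1R_2R_3$. The square of a unit of $K$ is, up to sign, the product of its three relative norms, so this group has index at most $8$ in the unit group of $K$. The regulator of $K$ is therefore at least $R_1R_2R_3/2$.
\end{proof}

\section{Mean value of $2^{\omega(d)}h(d)$}
\begin{proof}[Proof of Theorem \ref{theo:mean}]
Put $L:=\log_2x$. A fundamental discriminant $d$ equals $m$ or $4m$ with $m$ squarefree, and $\omega(d)\le\omega(m)+1$. We apply Theorem \ref{theo:fact} with $D=5$. We first set aside the $d\le x$ for which $m$ is exceptional, or $m\le\sqrt x$, or the bound of Lemma \ref{lemm:L} fails. There are $\ll x(\log x)^{-5}$ of them. We always have $h(d)\ll\sqrt x$, by \eqref{eq:cnf} and $L(1,\chi_d)\ll\log d$. Since $\sum_{d\le x}4^{\omega(d)}\ll x\log^3x$, the Cauchy--Schwarz inequality shows that these $d$ contribute $\ll x^{3/2}/\log x$.

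For any other $d$, let $P$ be the largest prime factor of $m$. As $m>\sqrt x$ and $\omega(m)\ll L$, we have $\log P\gg(\log x)/L$. Put $y_i:=\exp(C2^iL^2)$ and $i_0:=\lceil2L\rceil$, so that $y_{i_0}>x$. Let $w_i$ be the number of primes $p\ge y_i$ dividing $m/P$, and define
\[k:=\min_{1\le i\le i_0}(w_i+i-1).\]
Then $k<i_0$, and $w_i\ge k-i+1$ for $1\le i\le k$. So the $k$ largest prime factors $p_1<\dots<p_k$ of $m/P$ satisfy \eqref{eq:adm}, and their cofactor $q$ in $m$ is at least $P$. Theorem \ref{theo:fact} gives
\[R(m)\gg2^k\,\frac{\log x}L,\]
and this is trivially true if $k=0$.

Let $v_i(m)$ be the number of primes $p<y_i$ dividing $m$. We have $\omega(m)\le v_i(m)+w_i+1$ for every $i$. Taking the index at which the minimum is attained, we get
\[2^{\omega(m)-k}\le4\sum_{i\le i_0}2^{v_i(m)-i}.\]
By Lemma \ref{lemm:anatomy}, $\sum_{m\le x}2^{v_i(m)}\ll x\log y_i\ll2^ixL^2$. Using \eqref{eq:cnf} and $L(1,\chi_d)\ll L$, we conclude that the remaining $d$ contribute
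\[\ll\frac{\sqrt x\,L^2}{\log x}\sum_{i\le i_0}2^{-i}\sum_{m\le x}2^{v_i(m)}\ll\frac{x^{3/2}L^5}{\log x}.\qedhere\]
\end{proof}

\section{The number of real quadratic fields with a bounded class number}
We need many integers whose prime factors satisfy \eqref{eq:adm} with $2^k$ close to $\log x$. The same kind of condition governs the multiplication table problem \cite{ford}, which explains the constant $\delta$.

\begin{proof}[Proof of Theorem \ref{theo:count}]
Put $L:=\log_2x$ and apply Theorem \ref{theo:fact} with $D=1$. Let $k$ be the largest integer with $C2^{k+1}L^2\le(\log x)/(8L)$. Then $2^k\asymp(\log x)/L^3$ and $k\le2L$. For $1\le j\le k$ define
\[\mathcal P_j:=\{p\text{ prime}:\ C2^jL^2\le\log p<C2^{j+1}L^2\}.\]
By Mertens' theorem, $\sum_{p\in\mathcal P_j}1/p=\log2+O(L^{-2})$. This remains true if we omit any $k$ primes.

Call $(j_1,\dots,j_k)\in\{1,\dots,k\}^k$ \emph{admissible} if, for each $i$, its $i$-th smallest entry is at least $i$. The map $j\mapsto k+1-j$ turns these sequences into the parking functions of length $k$, of which there are $(k+1)^{k-1}$ (Konheim and Weiss \cite{kw}).

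Let $\mathcal N$ be the set of products of $k$ distinct primes taken from $\mathcal P_{j_1},\dots,\mathcal P_{j_k}$, for some admissible sequence. Every $a\in\mathcal N$ is at most $x^{1/4}$, and its prime factors, in increasing order, satisfy \eqref{eq:adm}. Each $a$ arises from at most $k!$ ordered tuples of primes. By Stirling's formula and the identity $e\log2=2^{1-\delta}$,
\[\sum_{a\in\mathcal N}\frac1a\ge\frac{(k+1)^{k-1}}{k!}\big(\log2-O(L^{-2})\big)^k\gg\frac{(e\log2)^k}{k^{3/2}}\gg\frac{(\log x)^{1-\delta}}{L^{9/2}}.\]

For each $a\in\mathcal N$ there are $\gg x/(a\log x)$ primes $q$ with $\sqrt x<q\le x/(4a)$. The products $m=aq$ are squarefree and distinct, and the fields $\QQ(\sqrt m)$ have discriminant at most $x$. Their number is
\begin{equation}\label{eq:number}
\gg x(\log x)^{-\delta}L^{-9/2}.
\end{equation}
By Theorem \ref{theo:fact}, all but $O(x/\log x)$ of them satisfy
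\[R(m)>2^{k-1}\log(q/2)\gg\frac{(\log x)^2}{L^3}.\]
This proves the first assertion.

We now discard the $O(\sqrt x)$ exceptions of Lemma \ref{lemm:L}. The class number of a field of discriminant $d$ is at most $h(d)$, and by \eqref{eq:cnf} each remaining field has
\[h(d)\ll\frac{\sqrt x\,L^4}{(\log x)^2}.\]
Take $x:=c_0H^2(\log H)^4/(\log_2H)^8$ with $c_0>0$ small enough. Then all these class numbers are at most $H$, and \eqref{eq:number} gives the second assertion.
\end{proof}

\begin{thebibliography}{99}
\bibitem{diao} Y. Diao, On the average of class numbers of indefinite binary quadratic forms, arXiv:2610.28001.
\bibitem{dousselin} J. Dousselin, Complex moments of class numbers with fundamental unit restrictions, arXiv:2408.01401.
\bibitem{erdos} P. Erd\H os, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.
\bibitem{ford} K. Ford, The distribution of integers with a divisor in a given interval, \emph{Ann. of Math.} 168 (2008), 367--433.
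\bibitem{fj} \'E. Fouvry and F. Jouve, Size of regulators and consecutive square-free numbers, \emph{Math. Z.} 273 (2013), 869--882.
\bibitem{gs} A. Granville and K. Soundararajan, The distribution of values of $L(1,\chi_d)$, \emph{Geom. Funct. Anal.} 13 (2003), 992--1028.
\bibitem{ht} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.
\bibitem{hooley} C. Hooley, On the Pellian equation and the class number of indefinite binary quadratic forms, \emph{J. Reine Angew. Math.} 353 (1984), 98--131.
\bibitem{koch} H. Koch, \emph{Galois Theory of $p$-Extensions}, Springer, 2002.
\bibitem{kw} A. G. Konheim and B. Weiss, An occupancy discipline and applications, \emph{SIAM J. Appl. Math.} 14 (1966), 1266--1274.
\bibitem{kubota} T. Kubota, \"Uber den bizyklischen biquadratischen Zahlk\"orper, \emph{Nagoya Math. J.} 10 (1956), 65--85.
\bibitem{park} J. Park, On the regulators of real quadratic number fields, arXiv:1207.0898.
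\bibitem{reuss} T. Reuss, Pairs of $k$-free numbers, consecutive square-full numbers, arXiv:1212.3150.
\bibitem{smith} A. Smith, $2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture, arXiv:1702.02325.
\bibitem{yamamoto} Y. Yamamoto, Real quadratic number fields with large fundamental units, \emph{Osaka J. Math.} 8 (1971), 261--270.
\end{thebibliography}
\end{document}
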